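# A short proof of well-posedness and positivity for polarized radiative transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosboom, Schlottbom and Schwenninger proved that the radiative transfer equation with polarization and variable refractive index is well posed in $L^p$ and preserves positive semidefiniteness. We give a short proof of this theorem. It needs no matrix trace inequalities, Stokes parameters, Trotter formula or density theorems in graph spaces. The method also handles inflow data on bounded domains. There we show that the time regularity asserted in their paper can fail, and determine exactly when it holds.

## 1. The theorem

Let $K=\mathbb R^3\setminus\{0\}$, $Z=\mathbb R^3\times K$ and $\Omega=X\times K$, where $X\subseteq\mathbb R^3$ is open. The unknown $W(t,x,k)$ takes values in the space $\mathbb H$ of Hermitian $2\times2$ matrices and satisfies

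$$\partial_tW+\nabla_kH\cdot\nabla_xW-\nabla_xH\cdot\nabla_kW+\Sigma W=n(JW-WJ)+SW+F. \tag{1}$$

Here $H=\nu(x)|k|$, $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and

$$SU(x,k)=\int_{|k'|=|k|}\sigma(x,k\cdot k')\,R(k,k')\,U(x,k')\,R(k,k')^*\,d\lambda(k'),$$

with $\lambda$ the surface measure. The assumptions are those of [BSS]:

- $0<\nu_{\min}\le\nu\le\nu_{\max}$, and $\nabla\nu$ is bounded and Lipschitz;
- $n$ and $\Sigma$ are real $L^\infty$ functions;
- $\sigma\ge0$, $R(k,k')=R(k',k)^*$, and

$$\int_{|k'|=|k|}\sigma(x,k\cdot k')\,R(k,k')R(k,k')^*\,d\lambda(k')=\Sigma(x,k)\,I. \tag{2}$$

Fix $1\le p<\infty$ and $T>0$, and put $E=L^p(\Omega;\mathbb H)$. All matrix norms give the same space, and we use the Frobenius norm $|\cdot|$. A function is *positive* if it is positive semidefinite almost everywhere. An operator is *positive* if it preserves the closed cone of positive functions.

The field $b=(\nabla_kH,-\nabla_xH)$ is locally Lipschitz and divergence free on $Z$. Let $Du=b\cdot\nabla u=\operatorname{div}(bu)$ in the sense of distributions. Let $\mathcal D=\{u\in E:Du\in E\}$, with the graph norm. With $M=nJ-\frac12\Sigma I$, equation (1) becomes

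$$W'+DW=B_0W+F,\qquad B_0U=MU+UM^*+SU. \tag{3}$$

A solution is *classical* if it lies in $C^1([0,T];E)\cap C([0,T];\mathcal D)$. A *mild* solution of $u'=Lu+f$, $u(0)=u_0$, is a function $u\in C([0,T];E)$ such that, for all $t$,

$$\int_0^tu\in\operatorname{dom}L,\qquad u(t)=u_0+L\int_0^tu+\int_0^tf. \tag{4}$$

We use one textbook result on semigroups. It also shows that (4) agrees with the definition of mild solutions in [BSS].

**Duhamel's formula** [ABHN, Proposition 3.1.16]. *If $L$ generates a $C_0$-semigroup $G$, $u_0\in E$ and $f\in L^1(0,T;E)$, then (4) has the unique solution $u=G(\cdot)u_0+G*f$, where $(G*f)(t)=\int_0^tG(t-s)f(s)\,ds$.*

The main theorem is the following.

**Theorem 1** [BSS, Theorem 4.8]. *Let $X=\mathbb R^3$, $W_0\in E$ and $F\in C([0,T];E)$. Then (1) has a unique mild solution with $W(0)=W_0$. If $W_0$ and $F$ are positive, so is $W$. If $W_0\in\mathcal D$ and $F\in C^1([0,T];E)$, then $W$ is classical.*

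### Previous work and what is new

The scalar equation with constant $\nu$ is treated in [DL, Chapter XXI]. Scalar transport along Lipschitz fields is treated in [Ba, ABL, AL]. The simplest previous proof of Theorem 1 that I know is the one in [BSS]. We keep the standard splitting into transport and a bounded perturbation, and replace each of the three substantial parts of that proof.

| Task | In [BSS] | Here |
|---|---|---|
| Identify the generator | Two density lemmas, using an approximation theorem for Friedrichs systems | Transport a test function |
| Bound $S$ | Three matrix inequalities, using the Lieb–Thirring and Schatten–Hölder inequalities, then duality | The scalar Schur test |
| Prove positivity | A four-factor Trotter product and a computation in Stokes parameters | Complete a square |

The new contributions are this proof and the corrected theorem for bounded domains in Section 3.

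The individual devices have precedents. The operator $B_0$ has Lindblad's form [L]. Approximating a generator by positive operators minus multiples of the identity goes back at least to Schneider and Vidyasagar [SV]. Lemmas 1–3 are versions of known facts about scalar transport [ABL, AL], and are proved here directly. No result of [BSS] is used.

## 2. Proof of Theorem 1

We allow any open $X$, so that the same steps serve in Section 3. For Theorem 1, the exit time $\tau$ below is identically $\infty$.

### Step 1. Transport

Along trajectories of $b$ the function $H$ is constant. So $|k|$ stays between $H/\nu_{\max}$ and $H/\nu_{\min}$, while $|\dot x|\le\nu_{\max}$. Hence $b$ has a global, locally Lipschitz flow $\phi_t$ on $Z$.

The flow preserves Lebesgue measure. For smooth $\nu$ this is Liouville's theorem. In general, mollify $\nu$. The flows converge locally uniformly and obey the same bounds, so $\int f\circ\phi_t=\int f$ passes to the limit for $f\in C_c(Z)$.

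For $z\in\Omega$ put

$$\tau(z)=\inf\{s>0:\phi_{-s}z\notin\Omega\},\qquad G(t)u=\mathbf 1_{\{\tau>t\}}\,u\circ\phi_{-t}.$$

The open sets $\{\tau>t\}$ increase to $\Omega$ as $t\downarrow0$. The operators $G(t)$ form a semigroup of positive contractions. It is strongly continuous on $C_c(\Omega;\mathbb H)$, and hence on $E$. Let $A$ be its generator.

**Lemma 1.** *For $u,h\in E$, we have $Du=h$ if and only if, for every $t>0$, the identity*

$$u-G(t)u=\int_0^tG(s)h\,ds \tag{5}$$

*holds almost everywhere on $\{\tau>t\}$.*

*Proof.* Test (5) against $\psi\in C_c^\infty(\{\tau>t\})$ and change variables. It becomes

$$\int u\,(\psi-\psi\circ\phi_t)\,dz=\int_0^t\!\!\int h\,(\psi\circ\phi_s)\,dz\,ds. \tag{6}$$

Dividing by $t$ and letting $t\downarrow0$ gives $-\int u\,b\cdot\nabla\psi=\int h\psi$ for all $\psi\in C_c^\infty(\Omega)$. That is, $Du=h$.

Conversely, this weak identity extends by mollification to Lipschitz functions with compact support in $\Omega$. Apply it to $\psi\circ\phi_s$ for $0\le s\le t$. The group law gives $b\cdot\nabla(\psi\circ\phi_s)=\partial_s(\psi\circ\phi_s)$ almost everywhere. Integrating in $s$ gives (6). ∎

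As for any $C_0$-semigroup, $Au=-h$ exactly when (5) holds in $E$ for all $t$. So for $X=\mathbb R^3$ we have $\operatorname{dom}A=\mathcal D$ and $A=-D$.

### Step 2. Boundedness

The scalar kernel $\kappa=\sigma(x,k\cdot k')|R(k,k')|^2$ is symmetric in $k$ and $k'$. Taking the trace of (2) gives $\int\kappa\,d\lambda(k')\le a:=2\|\Sigma\|_\infty$. By Hölder's inequality,

$$|SU(x,k)|^p\le\Big(\int\kappa\,|U(x,k')|\,d\lambda(k')\Big)^p\le a^{p-1}\int\kappa\,|U(x,k')|^p\,d\lambda(k').$$

Integrate over $k$ in each sphere using the symmetry, and then over the radius and $x$. This gives $\|S\|\le a$. Hence $B_0$ is bounded on $E$.

### Step 3. Existence, uniqueness and regularity

Let $B$ be any bounded operator on $E$, and let $F\in L^1(0,T;E)$. Consider

$$W'=(A+B)W+F,\qquad W(0)=W_0.$$

Fix $c\ge0$ and write $A+B=(A-c)+(B+c)$. Put $G_c(t)=e^{-ct}G(t)$ and $Q_cW=G_c*\big((B+c)W\big)$. By Duhamel's formula, a continuous $W$ is a mild solution exactly when

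$$W=G_c(\cdot)W_0+G_c*F+Q_cW.$$

Iterated integration gives $\|Q_c^m\|\le(T\|B+c\|)^m/m!$ on $C([0,T];E)$. So there is exactly one mild solution, and for every $c\ge0$ it equals

$$W=\sum_{m\ge0}Q_c^m\big(G_c(\cdot)W_0+G_c*F\big). \tag{7}$$

Write $AC^q(E)$ for the functions $f(t)=f(0)+\int_0^tf'$ with $f'\in L^q(0,T;E)$. The solution has three properties.

**(a)** *$W$ depends continuously on $(B,W_0,F)$.* Indeed, each term of (7) does, and the series converges uniformly on norm-bounded sets of these data.

**(b)** *If $W_0$, $F$ and $B+c$ are positive for some $c\ge0$, then $W$ is positive.* Indeed, every term of (7) is positive.

**(c)** *If $W_0\in\operatorname{dom}A$ and $F\in AC^1(E)$, then $W\in C^1([0,T];E)\cap C([0,T];\operatorname{dom}A)$, and the equation holds for every $t$.* Let $V$ be the mild solution with initial value $(A+B)W_0+F(0)$ and source $F'$. Put $\widetilde W=W_0+\int_0^tV$. Then (4) for $V$ reads

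$$\widetilde W'=(A+B)\widetilde W+F.$$

So $\widetilde W$ has the stated regularity. Integrating shows that it is a mild solution, and hence $\widetilde W=W$.

Taking $B=B_0$ proves all of Theorem 1 except positivity.

### Step 4. Positivity

For $\varepsilon>0$ put $B_\varepsilon U=B_0U+\varepsilon MUM^*$. Then

$$(B_\varepsilon+\varepsilon^{-1})U=\varepsilon^{-1}(I+\varepsilon M)\,U\,(I+\varepsilon M)^*+SU. \tag{8}$$

The right side is positive whenever $U$ is. So for positive data, the solution $W_\varepsilon$ with $B=B_\varepsilon$ is positive by (b). By (a), $W_\varepsilon\to W$ as $\varepsilon\to0$. Hence $W$ is positive, and Theorem 1 is proved. ∎

**Remark 1.** The proof works for matrices of any size, any bounded matrix field $M$ and any bounded positive operator $S$. It needs $\nabla\nu$ only to be locally Lipschitz.

**Remark 2.** The trace inequalities that we avoided [BSS, Lemmas 4.3 and 4.4] are also used there for separate results on norm decay. They too have an elementary proof. Diagonalize Hermitian matrices as $U=\sum u_ie_ie_i^*$ and $V=\sum v_jf_jf_j^*$, and put $w_{ij}=|f_j^*Re_i|^2$. For $1/p+1/q=1$, Hölder's inequality with weights $w_{ij}$ gives

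$$|\operatorname{Tr}(RUR^*V)|=\Big|\sum_{i,j}w_{ij}u_iv_j\Big|\le\big[\operatorname{Tr}\big(R^*R\,(U^2)^{p/2}\big)\big]^{1/p}\big[\operatorname{Tr}\big(RR^*\,(V^2)^{q/2}\big)\big]^{1/q}.$$

At the endpoints the corresponding factor is $\max|u_i|$ or $\max|v_j|$.

## 3. Bounded domains with inflow data

This section is not needed for Theorem 1. Let $X$ be bounded, with $C^1$ boundary and outward normal $\omega$. On $\partial\Omega=\partial X\times K$, with surface measure $dy$, put

$$\beta=\nabla_kH\cdot\omega,\qquad \Gamma=\{\beta<0\},\qquad d\mu=|\beta|\,dy,\qquad \ell(y)=\inf\{s>0:\phi_sy\notin\Omega\}.$$

The trace space of [BSS], which goes back to Cessenat (see [AL]), is

$$Y=L^p\big(\Gamma,\min(\ell,1)\,\mu;\mathbb H\big).$$

Lemma 3 constructs the inflow trace $\gamma:\mathcal D\to Y$. We study

$$W'+DW=B_0W+F,\qquad \gamma W=g,\qquad W(0)=W_0. \tag{9}$$

A *solution* is a function $W\in C([0,T];E)$ with $W(0)=W_0$ that is $AC^1$ on compact subintervals of $(0,T)$. For almost every $t$, we require that $W(t)\in\mathcal D$ and that the first two equations hold.

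Extend boundary data by zero to $t<0$. For $c\ge0$ define

$$(\Lambda_cg)(t,\phi_sy)=e^{-cs}g(t-s,y)\qquad(y\in\Gamma,\ 0<s<\ell(y)),$$

and let $\Lambda_cg=0$ elsewhere in $\Omega$.

**Theorem 2.** *Let $W_0\in\mathcal D$ with $\gamma W_0=0$, let $F\in AC^1(E)$, and let $g\in AC^p(Y)$ with $g(0)=0$.*

1. *Problem (9) has a unique solution, and it lies in $AC^p(E)\cap L^p(0,T;\mathcal D)$.*
2. *If $W_0$, $F$ and $g$ are positive, so is $W$.*
3. *$W$ is classical if and only if $\Lambda_0g'$ has a representative in $C([0,T];E)$. This holds if $g'\in AC^p(Y)$. It also holds if $g'\in L^p((0,T)\times\Gamma,dt\,d\mu)$.*
4. *For every $p$ there is an example with $g\in C^1([0,T];Y)$, $W_0=0$ and $F=0$ in which $W\notin C^1((0,T);E)$.*

Parts 1 and 2 give the existence, uniqueness and positivity assertions of [BSS, Theorems 6.1 and 7.5]. Here we read their data as $C^1$ up to the endpoints, as in their Theorem 5.11.

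Their Theorem 6.1 also asserts that $W$ is $C^1$ in time for all such data. **Part 4 shows that this assertion is false**, and part 3 is its replacement. The error is in the proof of their Lemma 5.10, where a rescaling of time that depends on the boundary point is dropped from the argument of $g$.

### Ray coordinates and the trace

Let $P=\{(y,s):y\in\Gamma,\ 0<s<\ell(y)\}$. The next lemma is a version of Santaló's formula.

**Lemma 2.** *The map $(y,s)\mapsto\phi_sy$ is injective on $P$. Its image is $\{\tau<\infty\}$ up to a null set, and it carries $d\mu\,ds$ to Lebesgue measure.*

*Proof.* On $P$ we have $\tau(\phi_sy)=s$, which gives injectivity. If $\tau(z)<\infty$, then $y=\phi_{-\tau(z)}z$ lies in $\partial\Omega$ and $\beta(y)\le0$. The set $\{\beta=0\}$ is null in $\partial\Omega$, since for each $x$ it lies in a plane in $k$. The map $(y,s)\mapsto\phi_sy$ is locally Lipschitz between six-dimensional manifolds. So the points $z$ with $\beta(y)=0$ form a null set.

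For $f\in C_c^\infty(Z)$, apply the divergence theorem to the Lipschitz field $(f\circ\phi_s)\,b$ and integrate in $s$:

$$\int_\Omega(f-f\circ\phi_t)\,dz=-\int_0^t\!\!\int_{\partial\Omega}f(\phi_sy)\,\beta(y)\,dy\,ds.$$

This is an identity between Radon measures, so it holds for bounded Borel $f$ with compact support.

Let $C\subset\Gamma$ be compact. By transversality there is $\delta>0$ such that $\phi_sC\subset\Omega$ and $\phi_{-s}C\cap\overline\Omega=\emptyset$ for $0<s\le\delta$. Together with continuity of the flow, this shows that $P$ is open in $\Gamma\times\mathbb R$.

For $t\le\delta$, let $f$ be the indicator of $\phi_{(0,t]}C$. Then $f\circ\phi_t=0$ on $\Omega$, and $f(\phi_sy)=\mathbf 1_C(y)$ for $y\in\partial\Omega$ and $0<s<t$. Hence $\phi_{(0,t]}C$ has volume $t\mu(C)$. Since the flow preserves volume, so does every $\phi_{(r,r+t]}C$. The boxes $C\times(r,r+t]$ contained in $P$ determine the measure. ∎

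**Lemma 3.** *For $u\in\mathcal D$ there is a unique $\gamma u\in Y$ such that*

$$u(\phi_sy)=\gamma u(y)+\int_0^s(Du)(\phi_ry)\,dr\qquad\text{for almost every }(y,s)\in P. \tag{10}$$

*The map $\gamma:\mathcal D\to Y$ is bounded, $\operatorname{dom}A=\ker\gamma$, and $A=-D$ there.*

*Proof.* Put $v(y,s)=u(\phi_sy)-\int_0^s(Du)(\phi_ry)\,dr$. For each $t>0$, Lemmas 1 and 2 give $v(y,s)=v(y,s-t)$ for almost every $(y,s)\in P$ with $s>t$. By Fubini's theorem, $v$ is almost everywhere a function of $y$ alone. This is (10).

Apply Hölder's inequality in (10), and integrate over $0<s<\min(\ell,1)$ and over $\Gamma$. This gives

$$\|\gamma u\|_Y^p\le2^{p-1}\big(\|u\|^p+\|Du\|^p\big).$$

On $\{\tau\le t\}$ we have $G(t)u=0$, and (5) with $h=Du$ becomes (10) without the term $\gamma u$. So (5) holds on all of $\Omega$ for all $t$ exactly when $\gamma u=0$. With Lemma 1, this identifies $A$. ∎

By (10), $\gamma u=u|_\Gamma$ when $u$ is continuous up to the boundary. Being bounded, $\gamma$ is therefore the trace of [BSS], which is defined by continuous extension from smooth functions.

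### Proof of Theorem 2

**Part 1.** By Lemma 2 and Fubini's theorem, every $f\in L^p(0,T;Y)$ satisfies

$$\int_0^T\|\Lambda_cf(t)\|^p\,dt\le\int_\Gamma\min(\ell,T)\int_0^T|f|^p\,dt\,d\mu\le\max(1,T)\,\|f\|_{L^p(0,T;Y)}^p.$$

Put $V=\Lambda_cg$. Since $g(0)=0$, we have $V(t)=\int_0^t\Lambda_cg'$, so $V\in AC^p(E)$. Along almost every ray, $V(t)$ is absolutely continuous in $s$, with initial value $g(t,y)$ and derivative $-cV(t)-\Lambda_cg'(t)$. Lemmas 1–3 therefore give, for almost every $t$,

$$V'+DV=-cV,\qquad\gamma V=g.$$

Let $B$ be any bounded operator. By Step 3(c) and Lemma 3, there is a classical solution $U$ of

$$U'+DU=BU+F+(B+c)V,\qquad\gamma U=0,\qquad U(0)=W_0.$$

Then $W=U+V$ solves (9) with $B$ in place of $B_0$, and it has the stated regularity.

The difference $w$ of two solutions satisfies $w'=(A+B)w$ almost everywhere. Integrate over $(\delta,t)$ and let $\delta\downarrow0$, using that $A+B$ is closed. This shows that $w$ is a mild solution with zero data, so $w=0$. In particular, $W$ does not depend on $c$.

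**Part 2.** Take $B=B_\varepsilon$ and $c=1/\varepsilon$. Then $V$ is positive, and by (8) so is the source in the equation for $U$. By Step 3(b), the solution $W_\varepsilon=U+V$ is positive.

Now construct the same $W_\varepsilon$ with $c=0$. Then $V$ does not depend on $\varepsilon$, and Step 3(a) gives $W_\varepsilon\to W$. So $W$ is positive.

**Part 3.** Take $c=0$. Then $U$ is classical, and $V'=-DV=\Lambda_0g'$ almost everywhere. Since $D$ is closed, the criterion follows.

Suppose $g'\in AC^p(Y)$. Then $\Lambda_0(g'-g'(0))\in AC^p(E)$, as in Part 1. The remaining term is $\mathbf 1_{\{s<t\}}\,g'(0,y)$, which is continuous in $t$ with values in $E$ by dominated convergence.

Suppose instead that $g'\in L^p(dt\,d\mu)$. Then continuity of $\Lambda_0g'$ follows from Lemma 2 and the continuity of translations in $L^p(\mathbb R\times\Gamma)$.

**Part 4.** Let $X$ be the unit ball, $\nu\equiv1$ and $T=2$. The other coefficients are arbitrary. Then $\ell(x,k)=2|x\cdot k|/|k|$. For $j\ge1$ put

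$$\Gamma_j=\{y\in\Gamma:\ 1<|k|<2,\ \ 2^{-j}<\ell(y)\le2^{1-j}\},\qquad e_j=\big(2^{-j}\mu(\Gamma_j)\big)^{-1/p}\,\mathbf 1_{\Gamma_j}\operatorname{diag}(1,0).$$

The sets $\Gamma_j$ are disjoint and have finite positive measure, and $\|e_j\|_Y^p\le2$. Choose a nonnegative $\eta\in C_c((\frac12,1))$ with $\int\eta^p=1$. Define $g$ by $g(0)=0$ and

$$g'(t)=\sum_{j\ge1}j^{-1/p}\,\eta\big(2^j(1-t)\big)\,e_j.$$

The terms have disjoint supports in $t$, and their supremum norms tend to zero. So the series converges uniformly, and $g\in C^1([0,2];Y)$.

Apply Lemma 2, keeping only $0<s<2^{-j}$ on $\Gamma_j$ and substituting $r=2^js$:

$$\|\Lambda_0g'(t)\|^p\ge\sum_{j\ge1}\frac1j\int_0^1\eta\big(2^j(1-t)+r\big)^p\,dr.$$

Each integral tends to $1$ as $t\to1$. By Fatou's lemma, the right side tends to infinity. Since $U'$ is continuous, $W'=U'+\Lambda_0g'$ is not essentially bounded near $t=1$. Hence $W\notin C^1((0,2);E)$.

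A classical solution in the sense of [BSS] would be a solution in our sense, and so would equal $W$. Therefore none exists for these data. ∎
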